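\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\df}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Unipotent Brauer Group of an Abelian Variety\\ and Its Newton Polygon}
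\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field of characteristic $p>0$, with Newton polygon $\nu$. Modulo its divisible part, $\Br(A)$ is the group of points of a connected unipotent group $U_A$, which is isogenous to a product of Witt groups.

For every $\nu$ and every $p$ we determine the isogeny class of $U_A$ on a dense open subset of the Newton stratum. We prove that it is the largest class, in the dominance order, among all abelian varieties with Newton polygon $\nu$. In particular, the optimal bound for the $p$-exponent of $U_A$ is $\lfloor 2\nu(g-1)\rfloor$. We also show that for abelian varieties of given dimension and $a$-number one, the isogeny class of $U_A$ determines $\nu$. For the supersingular polygon we recover the staircase $\W_1\times\dots\times\W_{g-1}$, conjectured and recently proved by Yuan Yang.
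\end{abstract}

\section*{Notation}
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>0$; the prime $p=2$ is allowed. The ring $W=W(k)$ has Frobenius $\sigma$, valuation $v$ and Teichm\"uller lifts $[t]$.
\item $\W_n$ is the quasi-algebraic group of Witt vectors of length $n$, with $\W_0=0$ and $\W=\varprojlim\W_n$. The sign $\sim$ means ``isogenous to''.
\item $D=W_\sigma[F,V]$. A Dieudonn\'e module is a $D$-module $M$ that is free of finite rank over $W$. Its $a$-number is $a(M)=\dim_k M/(FM+VM)$.
\item For $x\in\R$ we put $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $\df{x}=\ce{x}-x$.
\item $\nu\colon[0,2g]\to\R$ is a symmetric Newton polygon, so $\nu$ is convex, $\nu(0)=0$ and $\nu(2g-x)=\nu(x)+g-x$. A \emph{vertex} is the abscissa of an end point or a break point. An \emph{integral point} is an integer $x$ with $\nu(x)\in\Z$. Every vertex is an integral point.
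\end{itemize}

\section*{Introduction}

The Brauer group of a smooth proper variety $X/k$ differs from its analogue in characteristic zero through its $p$-primary part. By the structure theorem in Yang's thesis \cite{Y1}, which rests on work of Illusie and Raynaud, $\Br(X)[p^\infty]$ is the direct sum of a divisible group and an extension of a finite group by $U_X(k)$, where $U_X$ is a connected unipotent quasi-algebraic group. For an abelian variety $A$ the finite group is trivial. By \cite[VII.10]{Se} we have $U_A\sim\prod_i\W_{n_i}$ for a unique partition $(n_i)$ of $\dim U_A$. The dimension depends only on the Newton polygon of $\HH^1_{\cris}(A/W)$, but the partition varies within an isogeny class.

The thesis \cite{Y1} computes, for $p\neq2$, the number of parts for principally polarized $A$ and the whole partition for $g=3$. It conjectures that the partition is $(1,2,\dots,g-1)$ when $A$ is supersingular of $a$-number one. Grammatica, Skorobogatov and Yang \cite{GSY} described $U_A$ in terms of crystalline cohomology and showed, for $p\ne2$, that its $p$-exponent $\max n_i$ is at most $g-1$. Zhang \cite{Zh} refined this bound for supersingular $A$ and all $p$, using the $a$-number. Yang \cite{Y2} then proved the conjecture and listed the partitions that occur for $g=4$ and $g=5$.

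In this paper we treat all Newton polygons in all dimensions. Put $\theta(0)=0$, and for $1\le s\le g-1$ define
\[
\theta(s)=\min_{\pi\in S_s}\ \sum_{i=1}^s\ce{\nu(i)+\nu(\pi(i))},\qquad \gamma_s=\theta(s)-\theta(s-1).
\]

\begin{mainthm}\label{A}
Let $\nu$ be a symmetric Newton polygon of height $2g$. Then $0\le\gamma_1\le\dots\le\gamma_{g-1}$, and the following statements hold.

{\rm (1)} Every abelian variety $A/k$ with Newton polygon $\nu$ satisfies $\dim U_A=\sum_s\gamma_s$ and
\[
\dim U_A[p^n]\ \ge\ \sum_{s=1}^{g-1}\min(\gamma_s,n)\qquad\text{for all }n\ge1.
\]
That is, the partition of $U_A$ is dominated by $(\gamma_1,\dots,\gamma_{g-1})$.

{\rm (2)} On a dense open subset of the Newton stratum of $\nu$ in the moduli space of principally polarized abelian varieties, we have
\[
U_A\sim\W_{\gamma_1}\times\dots\times\W_{\gamma_{g-1}}.
\]
\end{mainthm}

For the supersingular polygon $\gamma_s=s$. The table shows all polygons of $p$-rank zero in dimension six, the first dimension beyond the lists of \cite{Y2}. Exponents denote multiplicities.

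\begin{center}
\begin{tabular}{c|c|c}
slopes of $\nu$ on $[0,6]$ & $\dim U_A$ & $(\gamma_1,\dots,\gamma_5)$\\ \hline
$(1/6)^6$ & $5$ & $(1,1,1,1,1)$\\
$(1/5)^5,\ 1/2$ & $6$ & $(1,1,1,1,2)$\\
$(1/4)^4,\ (1/2)^2$ & $8$ & $(1,1,1,2,3)$\\
$(1/3)^6$ & $10$ & $(1,1,2,3,3)$\\
$(1/3)^3,\ (1/2)^3$ & $11$ & $(1,1,2,3,4)$\\
$(2/5)^5,\ 1/2$ & $12$ & $(1,2,2,3,4)$\\
$(1/2)^6$ & $15$ & $(1,2,3,4,5)$
\end{tabular}
\end{center}

As a consequence we find all $p$-exponents that occur in an isogeny class.

\begin{mainthm}\label{B}
Let $A/k$ be an abelian variety of dimension $g$ with Newton polygon $\nu$, and suppose that $U_A\neq0$. As $B$ runs over the abelian varieties isogenous to $A$, the $p$-exponent of $U_B$ takes exactly the values $1,2,\dots,\lfloor2\nu(g-1)\rfloor$.
\end{mainthm}

The open set in Theorem \ref{A} need not contain the whole locus of $a$-number one (Example \ref{ex}). The next result holds at every point of that locus, with no polarization.

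\begin{mainthm}\label{C}
Let $A/k$ be an abelian variety of dimension $g$ and $a$-number one, with Newton polygon $\nu$. Then $U_A\sim\prod_{i=1}^{g-1}\W_{n_i}$ with $0\le n_1\le\dots\le n_{g-1}$, and the following statements hold.

{\rm (1)} For $0\le s\le g-1$ we have
\[
n_1+\dots+n_s\ \ge\ \theta(s)\ \ge\ 2\nu(1)+\dots+2\nu(s).
\]
Both are equalities if $s$ or $s+1$ is a vertex, or if $\nu$ has slope $1/2$ on $[s,g]$.

{\rm (2)} If every slope in $(0,1/2)$ is of the form $1/h$ with multiplicity $h$, then $n_i=\gamma_i$ for all $i$.

{\rm (3)} The sequence $(n_1,\dots,n_{g-1})$ determines $\nu$.
\end{mainthm}

The supersingular case of (2) is the staircase theorem \cite[Theorem 1.1]{Y2}. The question raised in \cite{GSY} of listing all partitions that occur remains open for $g\ge 6$. We determine the largest one for each $\nu$, but not the set of those below it.

We use several ideas from earlier work. The crystalline description of $U_A$ is from \cite{GSY}. Reading off the partition from a Smith form over a noncommutative valuation ring is the method of \cite[\S\S2.2--2.3]{Y2}. Reduction to cyclic Dieudonn\'e modules by semicontinuity follows Lau, Nicole and Vasiu \cite{LNV}, whose optimal bound $\lfloor2\nu(g)\rfloor$ for lifting endomorphisms of truncated $p$-divisible groups is the model for Theorem \ref{B}.

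Section \ref{s1} collects these tools. In Section \ref{s2} we present $U_A$, for $a$-number one, by a matrix of Sylvester type of size $2g-1$. Section \ref{s3} studies the function $\theta$, and Section \ref{s4} bounds the minors of the matrix from below. In Section \ref{s5} we show that the bounds are attained, by two degenerations which we combine in the manner of Euclid's algorithm. The three theorems are deduced in Section \ref{s6}.

\section{Smith Exponents}\label{s1}

Let $\Lambda=W[\tau,\tau^{-1}]$, with $\tau a=\sigma(a)\tau$. This ring acts on $\W_n$, with $\tau$ acting as $\sigma$. It is a noetherian domain, so it has a division ring of fractions, to which the valuation $v(\sum a_i\tau^i)=\min v(a_i)$ extends. Let $\OO$ be the valuation ring. It is the localization of $\Lambda$ at the elements of valuation $0$. The element $p$ is a central uniformizer, and $\OO/p$ is the division ring of fractions of the skew polynomial ring $k[\tau]$.

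Let $Q$ be an $N\times N$ matrix over $\OO$. Gaussian elimination, with a pivot of least valuation at each step, reduces $Q$ to $\mathrm{diag}(p^{e_1},\dots,p^{e_N})$ with $e_1\le\dots\le e_N\le\infty$. We call the $e_i$ the \emph{exponents} of $Q$, and put $\delta(Q)=\sum e_i$. This is the length of the cokernel of $Q$ over $\OO$. It is additive for products and for block triangular matrices.

\begin{lemma}\label{smith}
The following statements hold.

{\rm (1)} If $Q$ has entries in $\Lambda$, its kernel and cokernel on $\W_n^N$ are isogenous to $\prod_i\W_{\min(e_i,n)}$.

{\rm (2)} $e_1+\dots+e_q$ is the minimum of $\delta(Q')$ over the $q\times q$ submatrices $Q'$ of $Q$.

{\rm (3)} Let $\xi_i,\eta_j$ be real numbers with $v(Q_{ij})\ge\xi_i-\eta_j$. Then $\delta(Q)\ge\sum\ce{\xi_i}-\sum\ce{\eta_j}$.

{\rm (4)} In the situation of {\rm (3)}, define the \emph{leading matrix} $Q^\circ$ over $\OO/p$ as follows: $Q^\circ_{ij}$ is the class of $p^{\eta_j-\xi_i}Q_{ij}$ if $v(Q_{ij})=\xi_i-\eta_j$, and is $0$ otherwise. If $Q^\circ$ is invertible, then $\delta(Q)=\sum\xi_i-\sum\eta_j$.
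\end{lemma}

\begin{proof}
(1) An element of $\Lambda$ of valuation $0$ acts as an isogeny on each $p^j\W_n/p^{j+1}\W_n$, hence on $\W_n$. So $\OO$ acts on $\W_n$ in the category of quasi-algebraic groups up to isogeny, and we may assume that $Q$ is diagonal.

(2) The rows and columns of the first $q$ pivots give a submatrix with $\delta=e_1+\dots+e_q$. For any $Q'$, the image of $Q'$ modulo $p^n$ is a subquotient of the image of $Q$ modulo $p^n$. Thus $\sum_i(n-e_i)_+\ge qn-\delta(Q')$. Take $n=e_q$, or let $n\to\infty$ if $e_q=\infty$.

(3) The matrix $Q''=(p^{\ce{\eta_j}-\ce{\xi_i}}Q_{ij})$ has entries in $\OO$, and $\delta(Q)=\delta(Q'')+\sum\ce{\xi_i}-\sum\ce{\eta_j}$.

(4) Group the rows by the value of $\df{\xi_i}$ and the columns by the value of $\df{\eta_j}$. Then $Q^\circ$ is block diagonal, so its blocks are square and invertible. In particular $\sum\df{\xi_i}=\sum\df{\eta_j}$. An entry $Q''_{ij}$ can be a unit only if $\df{\xi_i}\ge\df{\eta_j}$. So $Q''\bmod p$ is block triangular with the same diagonal blocks as $Q^\circ$, and $\delta(Q'')=0$.
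\end{proof}

\begin{lemma}\label{semi}
Let $R$ be a perfect $k$-algebra and $Q$ an $N\times N$ matrix over $W(R)[\tau]$. Form its exponents at each geometric point of $\mathrm{Spec}\,R$. Then the conditions $\sum_i\min(e_i,n)\le c$ and $\delta(Q)\le c$ are open, for all integers $n,c\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{smith}(1), the first sum is the fibre dimension of the kernel of $Q$ on $N$ copies of the scheme of Witt vectors of length $n$ over $R$. The fibre dimension of a group scheme of finite type is upper semicontinuous, by Chevalley's theorem along the zero section. The second condition is the first one for $n=c+1$.
\end{proof}

For an $F$-crystal $L$, consider the cokernel of
\[
F/p-1\colon\{x\in L: Fx\in pL\}\longrightarrow L
\]
in the category of pro-algebraic groups. It is a connected unipotent quasi-algebraic group \cite[Proposition 1.1]{GSY}. When $L=\wedge^2M$ for a Dieudonn\'e module $M$, we denote it by $U_M$. By \cite[Lemma 2.2]{GSY},
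\begin{equation}\label{UM}
U_M=\mathrm{coker}\bigl(F/p-1\colon M\wedge VM\to\wedge^2M\bigr).
\end{equation}
For all $p$ we have $U_A\cong U_M$ with $M=\HH^1_{\cris}(A/W)$, and $\dim U_M$ depends only on the Newton polygon of $M$ \cite[Propositions 1.5 and 2.6]{GSY}. We will also use that $1-\phi$ is surjective for every $\sigma^{\pm1}$-linear endomorphism $\phi$ of a finitely generated $W$-module (cf.\ \cite[Lemme II.5.3]{Il}).

\begin{lemma}\label{reduce}
The following statements hold.

{\rm (1)} If $M_0$ is the local-local part of $M$, then $U_M\cong U_{M_0}$.

{\rm (2)} In a family of $p$-divisible groups over a $k$-scheme, $\dim U_M[p^n]$ is upper semicontinuous.
\end{lemma}

\begin{proof}
(1) $M$ is the sum of $M_0$ and rank one modules with $F=\sigma$ or $F=p\sigma$. So $\wedge^2M$ is the sum of $\wedge^2M_0$ and crystals $(N,F)$ or $(N,pF)$, where $N$ is a Dieudonn\'e module. These contribute the cokernels of $1-V$ and $F-1$ on $N$, which vanish.

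(2) We may replace the base by the perfection $\mathrm{Spec}\,R$ of a small affine open set. The Dieudonn\'e module then has a $W(R)$-basis $x_i$ such that $VM$ has a basis $p^{\epsilon_i}x_i$ with $\epsilon_i\in\{0,1\}$. The map in \eqref{UM} is therefore given by a square matrix over $W(R)[\tau]$, compatibly with specialization. Since $\dim U_M[p^n]=\dim U_M/p^n$, Lemmas \ref{smith}(1) and \ref{semi} apply.
\end{proof}

\section{A Sylvester Matrix}\label{s2}

Put $E_r=F^r$ and $E_{-r}=V^r$ for $r\ge0$, and consider elements
\begin{equation}\label{Psi}
\Psi=\sum_{r=-g}^g c_rE_r\in D,\qquad c_{\pm g}\in W^\times,\quad c_r\in pW\ \text{ for }|r|<g.
\end{equation}
We set $c_r=0$ for $|r|>g$. Let $z_r$ be the class of $E_r$ in $M=D/D\Psi$. Division by $\Psi$ shows that $z_{-g},\dots,z_{g-1}$ is a $W$-basis of $M$, and reduction modulo $p$ shows that $M$ is local-local with $a(M)=1$. By \cite[Lemmas 5.7 and 5.8]{LNV}, every local-local Dieudonn\'e module of rank $2g$, dimension $g$ and $a$-number one has this form, and its Newton polygon is that of $\Psi$. Explicitly, define
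\[
\alpha_x=p^{(x-g)_+}c_{g-x},\qquad \beta_x=p^{(x-g)_+}\sigma^{g-x}(c_{x-g})\qquad(x\in\Z).
\]
Then $\Psi=\sum_x\alpha_xF^{g-x}$, and the Newton polygon is the lower convex hull of the points $(x,v(\alpha_x))$. We have $v(\beta_x)=v(\alpha_{2g-x})+x-g$. So if $M$ has the symmetric Newton polygon $\nu$, then for $0\le x\le 2g$
\begin{equation}\label{val}
v(\alpha_x)\ge\nu(x),\qquad v(\beta_x)\ge\nu(x),\qquad\text{with equalities if $x$ is a vertex.}
\end{equation}

\begin{proposition}\label{sylv}
For $M=D/D\Psi$, the group $U_M$ is the cokernel on $\W^{2g-1}$ of the matrix
\begin{equation}\label{P}
P_{i,m}=p^{m_+}\sigma^{-m}(\alpha_{i-m})-p^{m_-}\beta_{i+m}\,\tau^{g-i},\qquad -g<i,m<g.
\end{equation}
\end{proposition}

\begin{proof}
All maps below are given by matrices over $\Lambda$, so they are maps of pro-algebraic groups. Let $L$ be the free $W$-module on $\varepsilon_{-g},\dots,\varepsilon_g$, and let $\psi=\sum c_r\varepsilon_r$. Then $M=L/W\psi$. As $c_g$ is a unit, $\wedge^2M$ is the quotient of $\wedge^2L$ by the span of the $\psi\wedge\varepsilon_m$ with $-g\le m<g$.

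The module $M\wedge VM$ is spanned by the $z_i\wedge Vz_{j+1}$ with $-g\le i,j<g$, and $F/p$ sends $a\,z_i\wedge Vz_{j+1}$ to $\sigma(a)Fz_i\wedge z_{j+1}$. Hence passing to $U_M$ imposes the following relations, for $a\in W$ and $i>j$:
\[
\begin{aligned}
pa\,\varepsilon_i\wedge\varepsilon_j&\equiv\sigma(a)\,\varepsilon_{i+1}\wedge\varepsilon_{j+1}&&\text{if }j\ge0,\\
a\,\varepsilon_i\wedge\varepsilon_j&\equiv\sigma(a)\,\varepsilon_{i+1}\wedge\varepsilon_{j+1}&&\text{if }j<0\le i,\\
a\,\varepsilon_i\wedge\varepsilon_j&\equiv p\sigma(a)\,\varepsilon_{i+1}\wedge\varepsilon_{j+1}&&\text{if }i<0.
\end{aligned}
\]
The relations with $i\le j$ are zero or multiples of these. For each $d=i-j\in\{1,\dots,2g\}$, choose a pair with $j\le0\le i$. The relations eliminate the other pairs with difference $d$ one at a time. So the quotient of $\wedge^2L$ by these relations is $\bigoplus_{d=1}^{2g}\W u_d$, via
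\[
a\,\varepsilon_i\wedge\varepsilon_j\longmapsto p^{j_++i_-}\sigma^{-j}(a)\,u_{i-j}\qquad(i>j).
\]
The $u_d$-coordinate of the image of $\sigma^m(a)\,\psi\wedge\varepsilon_m$ is
\[
p^{m_++(m+d)_-}\sigma^{-m}(c_{m+d})\,a-p^{(m-d)_++m_-}\sigma^{d-m}(c_{m-d})\,\sigma^d(a).
\]
For $d=2g$ this vanishes unless $m=-g$, and then it is a unit times $a$. So we may discard $u_{2g}$ and the relation $m=-g$. Putting $d=g-i$ gives \eqref{P}.
\end{proof}

For $0\le b\le s\le g-1$, let $P^{b,s}$ be the square submatrix of $P$ with
\[
\text{rows }\ 2b-s\le i\le s,\qquad\text{columns }\ |m|\le s-b.
\]

\begin{corollary}\label{minor}
The exponents of $P$ are $g$ zeros followed by integers $0\le n_1\le\dots\le n_{g-1}$. We have $U_M\sim\prod_i\W_{n_i}$ and $n_1+\dots+n_s\le\delta(P^{0,s})$.
\end{corollary}

\begin{proof}
Take the submatrix of size $g+s$ with $-g<i,m\le s$. In a row $i<-s$, its entries vanish for $m>i$, and the diagonal entry $\sigma^{-i}(\alpha_0)$ is a unit. So this submatrix has the same $\delta$ as $P^{0,s}$. The matrix $P^{0,0}=(\alpha_0-\beta_0\tau^g)$ has $\delta=0$. Now use Lemma \ref{smith}(1) and (2). The exponents are finite because $U_M$ has finite dimension.
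\end{proof}

We call $\Psi$ \emph{self-adjoint} if $c_{-r}=\sigma^{-r}(c_r)$ for all $r$, that is, if $\alpha_x=\beta_x$ for all $x$. The next lemma adapts the classical Wronskian of a self-adjoint difference operator.

\begin{lemma}\label{pol}
If $\Psi$ is self-adjoint, then $M=D/D\Psi$ has a principal quasi-polarization.
\end{lemma}

\begin{proof}
In $M[1/p]$ put $y_i=F^iz_0$ for $i\in\Z$, and let $H_{ij}=p^{-\min(i,j)}\sigma^i(c_{j-i})$. Then $H_{ij}=H_{ji}$ and $\sigma(H_{ij})=pH_{i+1,j+1}$. Applying $p^{-i}F^i$ to $\Psi z_0=0$ gives $\sum_jH_{ij}y_j=0$. Define
\[
\omega_r=\sum_{i\ge r>j}H_{ij}\,y_i\wedge y_j.
\]
We have $\omega_r-\omega_{r+1}=y_r\wedge\sum_jH_{rj}y_j=0$ and $F\omega_r=p\omega_{r+1}$, so $F\omega_0=p\omega_0$. Moreover
\[
\omega_0=\sum_{0\le i<g}\ \sum_{-g\le j<0}\sigma^i(c_{j-i})\,z_i\wedge z_j,
\]
and this $g\times g$ array of coefficients is triangular with units at $j=i-g$. So $\omega_0$ defines an alternating isomorphism of Dieudonn\'e modules $M^\vee\to M$.
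\end{proof}

\section{Interlude: An Assignment Problem}\label{s3}

For a finite family $y=(y_i)$ of real numbers, put $\vartheta(y)=\min_\pi\sum_i\ce{y_i+y_{\pi(i)}}$, where $\pi$ runs over the permutations of the index set. Thus $\theta(s)=\vartheta(\nu(1),\dots,\nu(s))$. Call a family \emph{balanced} if the multiset of its classes in $\R/\Z$ is stable under $x\mapsto-x$. Part (1) below is a case of the duality theorem for the assignment problem \cite{Ku}, proved by the usual device of cutting the circle.

\begin{lemma}\label{dual}
The following statements hold.

{\rm (1)} $\vartheta(y)=\max_{t\in\R}\sum_i\bigl(\ce{t+y_i}-\ce{t-y_i}\bigr)$.

{\rm (2)} Removing a balanced subfamily $(y_i)_{i\in J}$ decreases $\vartheta$ by exactly $2\sum_{i\in J}y_i$.
\end{lemma}

\begin{proof}
We have $\ce{y_i+y_j}\ge\ce{t+y_i}-\ce{t-y_j}$, with equality if and only if $\df{t+y_i}\ge\df{t-y_j}$. This gives $\ge$ in (1). Choose $t$ attaining the maximum. Comparing $t$ with $t+u$ for $0\le u<1$ gives
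\[
\#\{i:\df{t+y_i}<u\}\le\#\{j:\df{t-y_j}<u\}.
\]
Match the numbers $\df{t+y_i}$ with the numbers $\df{t-y_j}$ in increasing order. Then equality holds for every pair, proving (1). A balanced subfamily contributes $2\sum_{i\in J}y_i$ to the sum in (1) for every $t$, proving (2).
\end{proof}

Write $\theta_\lambda(n)=\vartheta(\lambda,2\lambda,\dots,n\lambda)$.

\begin{corollary}\label{comb}
The following statements hold.

{\rm (1)} Let $b$ be the largest integral point with $b\le s$, let $\lambda$ be the slope of $\nu$ on $[b,b+1]$, and let $n=s-b$. Then
\[
\theta(s)=2\int_0^b\nu+(2n+1)\nu(b)+\theta_\lambda(n).
\]

{\rm (2)} Let $a,h,n$ be integers with $1\le h\le2n$. Put $n'=n-h$ if $h\le n$, and $n'=h-1-n$ otherwise. Then $\theta_{a/h}(n)=\theta_{a/h}(n')+a(2n-h+1)$.

{\rm (3)} $\theta(g-1)=2\sum_{i<g}\nu(i)$, and $\gamma_{g-1}=\lfloor2\nu(g-1)\rfloor$ if $g\ge2$.
\end{corollary}

\begin{proof}
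Let $\iota$ be the involution that fixes the integral points and reverses the order of the integers between any two consecutive ones. Then $\nu(i)+\nu(\iota i)\in\Z$. So $\nu(1),\dots,\nu(b)$ is balanced, and twice its sum is $2\int_0^b\nu+\nu(b)$. This gives (1).

In (2), the integers $n'<i\le n$ either form a complete residue system modulo $h$ or are stable under $i\mapsto h-i$. In both cases the numbers $ai/h$ are balanced, and twice their sum is $a(2n-h+1)$.

For (3), note that $g$ is a vertex or lies on a segment of slope $1/2$. So $g-1$ or $g$ is an integral point, and $\iota$ preserves $\{1,\dots,g-1\}$. This gives $\theta(g-1)$. On $\{1,\dots,g-2\}$ use the permutation that agrees with $\iota$ except that it fixes $\iota(g-1)$, if that point belongs to the set. At most one summand needs rounding, so $\theta(g-2)=\ce{\theta(g-1)-2\nu(g-1)}$.
\end{proof}

\section{Bounding the Minors}\label{s4}

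In this section $M=D/D\Psi$ has Newton polygon $\nu$, and the $n_i$ are as in Corollary \ref{minor}. Extend $\nu$ by $0$ to negative arguments. It remains convex and nondecreasing.

The entry $P_{i,m}$ has a \emph{main} term, of index $i+|m|$, and a \emph{secondary} term, of index $i-|m|$, which carries the factor $p^{|m|}$. For $m=0$ we regard both terms as main. The function $\nu(x)-x/2$ on $[0,2g]$ is convex and symmetric about $g$. If $m\neq0$, then $i+|m|$ is strictly closer to $g$ than $i-|m|$ is, because $i<g$. Hence
\begin{equation}\label{second}
|m|+\nu(i-|m|)\ge\nu(i+|m|)\qquad\text{when }i-|m|\ge0.
\end{equation}
For $m\neq0$, equality forces $\nu$ to have slope $1/2$ on $[i-|m|,g]$. From \eqref{val}, \eqref{second} and convexity we obtain, for $0\le s\le g-1$ and all $i,m$,
\begin{equation}\label{pot}
v(P_{i,m})\ \ge\ \nu(i+|m|)\ \ge\ 2\nu\Bigl(\frac{s+i}2\Bigr)-\nu(s-|m|).
\end{equation}

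\begin{proposition}\label{lower}
We have $n_1+\dots+n_s\ge\theta(s)$ for $0\le s\le g-1$.
\end{proposition}

\begin{proof}
Let $t\in\R$, and put $\xi_i=t+2\nu((s+i)/2)$ and $\eta_m=t+\nu(s-|m|)$. By \eqref{pot} and Lemma \ref{smith}(2), (3), the number $n_1+\dots+n_s$ is at least the sum of the $g+s$ smallest $\ce{\xi_i}$ minus the sum of the $g+s$ largest $\ce{\eta_m}$. The former come from the rows $i\le s$. The latter come from the columns $|m|\le s$ and from $g-1-s$ columns with $\eta_m=t$. These last columns cancel against the rows $i<-s$, where $\xi_i=t$. So
\[
n_1+\dots+n_s\ \ge\ \sum_{y=0}^{2s}\ce{t+2\nu(y/2)}-2\sum_{u=0}^{s-1}\ce{t+\nu(u)}-\ce{t+\nu(s)}.
\]
Let $c<c'\le s$ be consecutive integral points. The classes in $\R/\Z$ of the $2\nu(y/2)$ with $2c\le y<2c'$ are those of the $\nu(u)$ with $c\le u<c'$, each taken twice. In these terms the roundings therefore cancel, and the terms add up to $2\sum_{c\le u<c'}\nu(u+\frac12)=2\int_c^{c'}\nu$. With $b,\lambda,n$ as in Corollary \ref{comb}(1) and $t'=t+\lambda n$, the remaining terms add up to
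\[
(2n+1)\nu(b)+\sum_{i=1}^n\bigl(\ce{t'+\lambda i}-\ce{t'-\lambda i}\bigr).
\]
Take the maximum over $t$, and apply Lemma \ref{dual}(1) and Corollary \ref{comb}(1).
\end{proof}

\begin{proposition}\label{rigid}
Let $0\le s\le g-1$. Suppose that $s$ or $s+1$ is a vertex, or that $\nu$ has slope $1/2$ on $[s,g]$. Then $n_1+\dots+n_s=\theta(s)=2\sum_{i=1}^s\nu(i)$.
\end{proposition}

\begin{proof}
Clearly $\theta(s)\ge2\sum_{i\le s}\nu(i)$. By Proposition \ref{lower} and Corollary \ref{minor}, it suffices to show that $\delta(P^{0,s})=2\sum_{i\le s}\nu(i)$. Write $y=s+i$ and $u=s-|m|$, and put $\xi_i=2\nu(y/2)$, $\eta_m=\nu(u)$. Then $\sum\xi_i-\sum\eta_m=2\sum_{i\le s}\nu(i)$. By Lemma \ref{smith}(4) we must show that the leading matrix of $P^{0,s}$ is invertible.

Let $0=b_0<\dots<b_l$ be the vertices in $[0,g]$, and put $b_{l+1}=\infty$. Form the $r$-th block from the rows with $2b_r\le y<2b_{r+1}$ and the columns with $b_r\le u<b_{r+1}$. These blocks are square. By \eqref{pot}, a leading entry can be nonzero only if $\nu$ is linear between $u$ and $y-u=i+|m|$. In a row of the $r$-th block this forces
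\begin{equation}\label{force}
u\ge b_r\quad\text{and}\quad y-u\ge b_r.
\end{equation}
So the leading matrix is block triangular. By the equality case of \eqref{second}, a secondary term contributes to it only if $i-|m|\ge b_l$, hence only in rows of the $l$-th block.

A square matrix over $k[\tau]$ with invertible constant term is invertible over $\OO/p$, as one sees from the lowest term of a vector in its kernel. We apply this to each nonempty diagonal block. (A similar expansion is used in \cite[\S2.7]{Y2}.) Write $b=b_r$ and $c=b_{r+1}$. By the hypothesis on $s$, there are two cases.

\emph{Case 1: $s=b$ or $r=l$.} The block has rows $2b-s\le i\le s$ and columns $|m|\le s-b$, and $\nu(x)=\nu(b)+(x-b)/2$ on $[b,2s-b]$. The constant term comes from the terms $p^{m_+}\sigma^{-m}(\alpha_{i-m})$. These do not contribute when $i-m<b$, by \eqref{force} for $m\le0$ and by the remark on secondary terms for $m>0$. They do contribute when $i-m=b$, since $v(\alpha_b)=\nu(b)$. So the constant term is triangular with nonzero diagonal.

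\emph{Case 2: $c\le s+1$.} Only main terms contribute. For each $u\in[b,c)$ there is one column with $m\le0$. Its constant term vanishes for $y<u+b$ and is nonzero at $y=u+b$. In a column with $m>0$, the entry in row $y$ lies in $k\tau^{g+s-y}$. It vanishes for $y>u+c$ because $c$ is a break point, and it is nonzero at $y=u+c$ because $v(\beta_c)=\nu(c)$. Multiply this column on the right by $\tau^{u+c-g-s}$. Its constant term is then nonzero exactly in the row $y=u+c$. Each row $y\ge b+c$ of the block arises once in this way. On the rows $2b\le y<b+c$, the columns with $m\le0$ form a triangular matrix with nonzero diagonal. So the constant term is again invertible.
\end{proof}

\section{Two Degenerations}\label{s5}

Assume that $\nu$ has no slope $0$. The aim of this section is the following statement.

\begin{theorem}\label{exist}
There is a self-adjoint $\Psi$ as in \eqref{Psi}, with Newton polygon $\nu$, such that $n_i=\gamma_i$ for all $i$.
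\end{theorem}

Put $w(x)=\ce{\nu(x)}$. For $t=(t_0,\dots,t_g)\in k^{g+1}$, let $\Psi_t$ be the self-adjoint element with
\[
\alpha_x=\beta_x=p^{w(x)}[t_x],\qquad \alpha_{2g-x}=\beta_{2g-x}=p^{g-x}\sigma^{x-g}(\alpha_x)\qquad(0\le x\le g).
\]
If all $t_x$ are nonzero, then $\Psi_t$ has the form \eqref{Psi} and has Newton polygon $\nu$. For arbitrary $t$ we define $P(t)$ by the formula \eqref{P}. For $0\le b\le s\le g-1$ put
\[
\Theta(b,s)=\min\{\delta(P^{b,s}(t)): t_x=0\text{ for all }x<b\}.
\]
By Lemma \ref{semi}, the minimum is attained on a dense open subset of this coordinate subspace. Since $P^{b,b}(t)=(\alpha_b(1-\tau^{g-b}))$, we have $\Theta(b,b)=w(b)$.

In the next two proofs we let $t$ depend on $T\in k^\times$, and multiply some rows on the left and some columns on the right by powers of $[T]$. This does not change $\delta$. The result will be a matrix over $W(k[T^{1/p^\infty}])[\tau]$. By Lemma \ref{semi}, its $\delta$ at $T=0$ is then an upper bound for $\Theta(b,s)$. Both arguments use that, for $j>0$, the main terms in column $-j$ are twisted by $\sigma^j$ and those in column $j$ are not.

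\begin{lemma}\label{shift}
If $b<c\le s$, then $\Theta(b,s)\le(c-b)(w(b)+w(c))+\Theta(c,s)$.
\end{lemma}

\begin{proof}
Choose $t$ attaining $\Theta(c,s)$ with $t_c\neq0$, and replace $t_b=0$ by $T$. Then $\alpha_b$ is the only nonzero $\alpha_x$ with $x<c$.

In a row $2b-s\le i<b+c-s$ of $P^{b,s}$, all indices $i\pm m$ are less than $c$. Put $j=b-i$, so that $s-c<j\le s-b$. The only nonzero entries of the row are $\sigma^j(\alpha_b)$ in column $-j$ and $-\alpha_b\tau^{g-i}$ in column $j$. Multiply each such row by $[T]^{-1}$ and set $T=0$. Since $j\ge1$, only the entry $-p^{w(b)}\tau^{g-i}$ in column $j$ survives. These $c-b$ rows and columns contribute $(c-b)w(b)$ to $\delta$, and we delete them.

At $T=0$ we have $\alpha_x=0$ for all $x<c$. So a row $b+c-s\le i<2c-s$ has nonzero entries only where $|m|\ge c-i>s-c$. With the columns $m=-j$, $s-c<j\le s-b$, these rows form a triangular block with diagonal entries $\sigma^{c-i}(\alpha_c)$. It contributes $(c-b)w(c)$. The remaining block is $P^{c,s}(t)$.
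\end{proof}

\begin{lemma}\label{reflect}
Let $s<c\le\min(g,2s-b)$ and $s'=b+c-s-1$, so that $b\le s'<s$. Then
\[
\Theta(b,s)\le(s-s')(w(b)+w(c))+\Theta(b,s').
\]
\end{lemma}

\begin{proof}
The matrix $P^{b,s'}$ involves only indices $x\le2s'-b<c$. So we can choose $t$ attaining $\Theta(b,s')$ with $t_b\neq0$, $t_c=T^{-1}$ and $t_x=0$ for $x>c$. The coefficients that depend on $T$ are
\[
\alpha_c=p^{w(c)}[T^{-1}]\quad\text{and, if }c<g,\quad\alpha_{2g-c}=p^{g-c+w(c)}[T^{-p^{c-g}}].
\]
Their indices are at least $c$, and $c>s$. Hence they occur in $P^{b,s}$ only as main terms, in rows $i>s'$ and columns $|m|\ge c-s$.

Multiply the rows $i>s'$ by $[T]$. For $c-s\le j\le s-b$, multiply the column $-j$ by $[T^{p^j-1}]$. In the other columns no negative power of $T$ remains. In the column $-j$, the term $\sigma^j(\alpha_c)$ in row $c-j$ becomes $p^{w(c)}$. If $c<g$, a term $\sigma^j(\alpha_{2g-c})$ becomes a multiple of $[T^{p^j-p^{j+c-g}}]$. All other terms of that column also acquire a positive power of $T$. So at $T=0$ the column $-j$ has the single entry $p^{w(c)}$, in row $c-j$. These $s-s'$ columns and the rows $i>s'$ contribute $(s-s')w(c)$, and we delete them.

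We are left with the rows $2b-s\le i\le s'$ and the columns $b-s'\le m\le s-b$, with their original entries. A row $i<2b-s'$ has nonzero entries only where $m\ge b-i>s'-b$. With the columns $m>s'-b$, these rows form a triangular block with diagonal entries $-\alpha_b\tau^{g-i}$. It contributes $(s-s')w(b)$. The remaining block is $P^{b,s'}(t)$.
\end{proof}

\begin{proposition}\label{upper}
We have $\Theta(0,s)\le\theta(s)$ for $0\le s\le g-1$.
\end{proposition}

\begin{proof}
Let $b_*$ be the largest integral point with $b_*\le s$. Lemma \ref{shift}, applied to consecutive integral points, gives $\Theta(0,s)\le2\int_0^{b_*}\nu+\Theta(b_*,s)$. If $s=b_*$, we are done by Corollary \ref{comb}(1).

Otherwise let $b_*+h_*$ be the next integral point. It is at most $g$, because $g-1$ or $g$ is integral. On $[b_*,b_*+h_*]$ the polygon has a single slope $\lambda$, whose denominator is $h_*$. We claim that
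\begin{equation}\label{claim}
\Theta(b,b+n)\le(2n+1)w(b)+\theta_\lambda(n)
\end{equation}
for all pairs $(b,n)$ with
\[
b_*\le b\le b+n\le s,\qquad b+\min(2n,h_*)\le b_*+h_*.
\]
Call such pairs admissible. They satisfy $n<h_*$. By Corollary \ref{comb}(1), the claim for $(b_*,s-b_*)$ proves the proposition.

We use induction on $n$, the case $n=0$ being known. Let $h$ be the least integer in $[1,2n]$ that minimizes $\ce{\lambda h}/h$, and put $a=\ce{\lambda h}$. For $1\le x\le2n$ we have $\lambda x\le ax/h\le\ce{\lambda x}$. So $\theta_\lambda$ and $\theta_{a/h}$ agree on $\{0,\dots,n\}$, and Corollary \ref{comb}(2) gives
\begin{equation}\label{rec}
\theta_\lambda(n)=\theta_\lambda(n')+a(2n-h+1).
\end{equation}
If $h_*\le2n$, then $h=h_*$. So in all cases $c=b+h$ satisfies $c\le b_*+h_*\le g$, and therefore $w(c)\le w(b)+a$.

Suppose that $h\le n$. Then $h\neq h_*$, so $2n<h_*$, and $(c,n')=(b+h,n-h)$ is admissible. By Lemma \ref{shift} and induction,
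\[
\Theta(b,b+n)\le h(2w(b)+a)+(2n'+1)(w(b)+a)+\theta_\lambda(n').
\]
Suppose that $h>n$. Then $n'=h-1-n<n$, and $(b,n')$ is admissible. By Lemma \ref{reflect} and induction,
\[
\Theta(b,b+n)\le(2n-h+1)(2w(b)+a)+(2n'+1)w(b)+\theta_\lambda(n').
\]
By \eqref{rec}, each right-hand side equals that of \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For each $s$, the condition $\delta(P^{0,s}(t))\le\theta(s)$ defines a nonempty open subset of $k^{g+1}$. Choose $t$ in all these subsets, with all $t_x\neq0$. For $\Psi_t$, Corollary \ref{minor} and Proposition \ref{lower} give $n_1+\dots+n_s=\theta(s)$ for every $s$.
\end{proof}

\section{Applications to Abelian Varieties}\label{s6}

Suppose that $\nu$ has slope $0$ with multiplicity $f$, and let $\nu_0$ be the polygon of the local-local part. Then $\nu(x)=\nu_0(x-f)$ for $f\le x\le g$. By Lemma \ref{dual}(2), the sequence $\gamma$ of $\nu$ is that of $\nu_0$ preceded by zeros. So Lemma \ref{reduce}(1) extends the results above to every symmetric $\nu$, in the following form.

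\begin{itemize}
\item[(i)] If $M$ has Newton polygon $\nu$ and $a(M)\le1$, then $U_M\sim\prod_{i=1}^{g-1}\W_{n_i}$ with $0\le n_1\le\dots\le n_{g-1}$, and Propositions \ref{lower} and \ref{rigid} hold.
\item[(ii)] There is a principally quasi-polarized $M_\nu$ with Newton polygon $\nu$, with $a(M_\nu)\le1$, and with $n_i=\gamma_i$ for all $i$.
\end{itemize}
For (ii) we use Lemma \ref{pol} and add $f$ copies of the module of an ordinary elliptic curve.

\begin{proof}[Proof of Theorem \ref{A}]
By (ii) the $\gamma_i$ are nonnegative and nondecreasing. Since $\dim U_M$ depends only on $\nu$, it equals $\sum\gamma_i$.

(1) If $a(M)\le1$, then (i) gives
\[
\dim U_M[p^n]=\min_s\bigl(n_1+\dots+n_s+(g-1-s)n\bigr)\ge\min_s\bigl(\theta(s)+(g-1-s)n\bigr)=\sum_i\min(\gamma_i,n).
\]
This holds over every algebraically closed field of characteristic $p$. By a theorem of Oort (\cite{Oo2}, see also \cite[\S7]{CO1}), every $p$-divisible group over $k$ is a fibre of a family over an integral $k$-scheme whose generic fibre has the same Newton polygon and $a$-number at most one. Now apply Lemma \ref{reduce}(2).

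(2) By (1) and Lemma \ref{reduce}(2), applied for $n\le\dim U_A$, the locus where $U_A\sim\prod\W_{\gamma_i}$ is open in the Newton stratum. We check that it is nonempty. There is a principally polarized abelian variety $(B,\phi)$ with Newton polygon $\nu$ \cite[\S5]{Oo1}. A quasi-polarized isocrystal over $k$ is determined up to similitude by its Newton polygon \cite{RR}. So $M_\nu$ is isomorphic to a Dieudonn\'e lattice in $\HH^1_{\cris}(B/W)[1/p]$ that is self-dual for $p^r\phi$, for some $r\in\Z$. This lattice belongs to an abelian variety $p$-power isogenous to $B$, on which $p^r\phi$ induces a principal polarization.

If $\nu$ is not supersingular, the stratum is irreducible \cite{CO2}, so the locus is dense. If $\nu$ is supersingular, Proposition \ref{rigid} applies to every $s$. The locus then contains all points of $a$-number one, and these are dense \cite[4.9]{LO}.
\end{proof}

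\begin{proof}[Proof of Theorem \ref{B}]
Put $e=\lfloor2\nu(g-1)\rfloor$, which equals $\gamma_{g-1}$ by Corollary \ref{comb}(3). Theorem \ref{A}(1) gives $\dim U_B[p^e]=\dim U_B>0$. As $U_B$ is connected, its $p$-exponent lies between $1$ and $e$. Every Dieudonn\'e module with Newton polygon $\nu$ belongs to some $B$ isogenous to $A$, so the value $e$ occurs by (ii).

For the value $1$, take Oort's minimal module $M$. It is a sum of modules spanned by elements $x_i$ ($i\ge0$), where $x_{i+h}=px_i$ and $Fx_i=x_{i+a}$. Let $L$ be the tensor product of two such summands, with parameters $(a,h)$ and $(a',h')$. Extend the indices to $\Z$, and let $L'\subset L[1/p]$ be spanned by the $x_i\otimes x'_j$ with $i/h+j/h'\ge1$. Then $pL\subset L'\subset L$, and $L'$ is stable under $\varphi=F/p$ or under $\varphi^{-1}$. Accordingly $L'=(\varphi-1)L'$ or $L'=(\varphi-1)\varphi^{-1}L'$. So $p$ kills the cokernel attached to $M\otimes M$, and hence its quotient $U_M$.

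These two modules are joined by a chain of inclusions whose cokernels have length one and are killed by $F$ and $V$. Each such inclusion changes the $p$-exponent by at most one \cite[Proposition 2.7(iii)]{GSY}. So all intermediate values occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion and (1) are contained in (i).

(2) By (1) we have $n_i=2\nu(i)$ if $i$ is a vertex or lies on a segment of slope $0$ or $1/2$. Let $[b,b+h]$ be a segment of slope $1/h$ between two vertices. Then (1) gives $n_{b+1}\ge2\nu(b)+1$ and
\[
n_{b+1}+\dots+n_{b+h-1}=(h-1)(2\nu(b)+1).
\]
So $n_i=2\nu(b)+1$ for $b<i<b+h$. Thus $\nu$ determines the $n_i$, and they equal the $\gamma_i$ by (ii).

(3) We may assume $g\ge2$. Let $\nu$ and $\nu'$ be the polygons of two abelian varieties of $a$-number one with the same $n_i$. Put
\[
\rho=\nu-\nu',\qquad\Delta(s)=\sum_{i=1}^s\rho(i),\qquad\kappa(i)=\rho(i+1)-2\rho(i)+\rho(i-1).
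\]
Let $0<i<g$. If $\kappa(i)>0$, then $i$ is a vertex of $\nu$, and (1) gives $\Delta(i-1),\Delta(i)\ge0$. If $\kappa(i)<0$, then likewise $\Delta(i-1),\Delta(i)\le0$. Comparing dimensions gives $\Delta(g-1)=0$. Summation by parts now yields
\[
0\le\sum_{i=1}^{g-1}\kappa(i)\bigl(\Delta(i-1)+\Delta(i)\bigr)=-\rho(g-1)\rho(g).
\]
Neither polygon is ordinary, so both have slope in $(0,1/2]$ on $[g-1,g]$. Thus $|\rho(g)-\rho(g-1)|<1/2$. Since $\rho(g)\in\frac12\Z$, the inequality forces $\rho(g)=0$. Then every term of the sum vanishes, so $\rho(i)=\Delta(i)-\Delta(i-1)=0$ whenever $\kappa(i)\neq0$. The piecewise linear function $\rho$ vanishes at $0$, at $g$ and at all its break points in between. Hence $\nu=\nu'$.
\end{proof}

\begin{example}\label{ex}
Theorem \ref{C}(2) does not extend to all polygons. The element $\Psi=F^6+p^2+V^6$ is self-adjoint, with slopes $1/3$ and $2/3$. As in the proof of Theorem \ref{A}(2), it comes from a principally polarized abelian sixfold $A$ of $a$-number one, and $\dim U_A=10$. Its matrix $P$ is congruent modulo $p^2$ to that of the supersingular element $F^6+V^6$. So $\min(n_i,2)=\min(i,2)$, and therefore
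\[
U_A\sim\W_1\times\W_2\times\W_2\times\W_2\times\W_3.
\]
On a dense open subset of the same Newton stratum the group is isogenous to $\W_1\times\W_1\times\W_2\times\W_3\times\W_3$.
\end{example}

\begin{thebibliography}{GSY}

\bibitem[CO1]{CO1} C.-L. Chai and F. Oort, \emph{Moduli of abelian varieties and $p$-divisible groups}, in: Arithmetic Geometry, Clay Math. Proc. 8, Amer. Math. Soc., 2009.

\bibitem[CO2]{CO2} C.-L. Chai and F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. 173 (2011), 1359--1396.

\bibitem[GSY]{GSY} L. Grammatica, A. N. Skorobogatov and Y. Yang, \emph{Brauer groups of abelian varieties over fields of finite characteristic}, arXiv:2511.08840.

\bibitem[Il]{Il} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

\bibitem[Ku]{Ku} H. W. Kuhn, \emph{The Hungarian method for the assignment problem}, Naval Res. Logist. Quart. 2 (1955), 83--97.

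\bibitem[LNV]{LNV} E. Lau, M.-H. Nicole and A. Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. 178 (2013), 789--834.

\bibitem[LO]{LO} K.-Z. Li and F. Oort, \emph{Moduli of Supersingular Abelian Varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Oo1]{Oo1} F. Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. 152 (2000), 183--206.

\bibitem[Oo2]{Oo2} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 417--440.

\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996), 153--181.

\bibitem[Se]{Se} J.-P. Serre, \emph{Algebraic Groups and Class Fields}, Grad. Texts in Math. 117, Springer, 1988.

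\bibitem[Y1]{Y1} Y. Yang, \emph{$p$-Primary Torsion of the Brauer Group in Characteristic $p$}, PhD thesis, Imperial College London, arXiv:2410.09969.

\bibitem[Y2]{Y2} Y. Yang, \emph{Unipotent Brauer groups of abelian varieties: the supersingular staircase and low-dimensional classifications}, arXiv:2612.50638.

\bibitem[Zh]{Zh} Y. Zhang, \emph{Higher dimensional dominoes in de Rham--Witt cohomology}, arXiv:2607.26323.

\end{thebibliography}

\end{document}
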